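\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp rates for the splitting-up method for rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the splitting-up method for degenerate Bellman--Isaacs equations with affine rough noise. For Lipschitz data, the order in the uniform norm is $1/p$ for $1/p$-H\"older rough paths and $H$ for fractional Brownian motion with any Hurst parameter $H>1/4$. There is no logarithmic loss. For Brownian noise, no splitting scheme with nonnegative time steps has order above $1/2$, even on a compact set and for one fixed Bellman equation. The order one of the linear theory is recovered when the Hamiltonian is smooth and the noise preserves the second order part.
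\end{abstract}

\section{Introduction}

This article is about the speed of convergence of splitting schemes for rough partial differential equations (RPDEs)
\begin{equation}\label{RPDE}
du=F(x,u,Du,D^2u)\,d\xi+\Lambda(x,u,Du)\,d\z\quad\text{on }(0,T]\times\R^e,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\z$ is a weak geometric $p$-rough path over $\R^d$, and $\xi$ is continuous and nondecreasing with $\xi_0=0$ and $\xi_T=T$. The operators are
\begin{align*}
F(x,r,q,X)&=\inf_\alpha\sup_\beta\big\{\Tr[a^{\alpha\beta}(x)a^{\alpha\beta}(x)^TX]+f^{\alpha\beta}(x,r,q)\big\},\\
\Lambda_k(x,r,q)&=\sigma_k(x)\cdot q+\nu_k(x)\,r+g_k(x),\qquad k=1,\dots,d.
\end{align*}
Thus $F$ may be degenerate and need not be convex. Equations of this form arise in filtering and in pathwise stochastic control.

Let $\PP_h$ be the semigroup of $\partial_tv=F(x,v,Dv,D^2v)$, and let $\QQ_{s,t}$ be the solution operator of $dw=\Lambda(x,w,Dw)\,d\z$. Given a partition $D=\{0=t_0<\dots<t_n=T\}$ and tags $\tau_i\in[t_i,t_{i+1}]$, put $\Delta_i\xi=\xi_{t_{i+1}}-\xi_{t_i}$ and
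\begin{equation}\label{scheme}
u^D_0=u_0,\qquad u^D_{i+1}=\big[\QQ_{\tau_i,t_{i+1}}\circ\PP_{\Delta_i\xi}\circ\QQ_{t_i,\tau_i}\big](u^D_i).
\end{equation}
The endpoints give the two Lie schemes, and the midpoint gives Strang's scheme.

Splitting was analysed for the Zakai equation in \cite{BGR}. Gy\"ongy and Krylov \cite{GK} proved order one for linear equations with smooth coefficients and Brownian noise; see \cite{BO} for a survey. The closest work to ours is that of Friz and Oberhauser \cite{FO}. They proved that the Lie scheme converges locally uniformly whenever \eqref{RPDE} is stable in a rough path sense, verified stability for linear and Bellman operators, and left the rate open. Seeger \cite{See} later proved convergence of monotone schemes and product formulas for spatially homogeneous equations with noise nonlinear in $Du$, with error estimates in the first order case. Rates are also available for deterministic Bellman equations \cite{BJ} and, for a different splitting, for rough ordinary differential equations \cite{Pang}. We know of no earlier rate for \eqref{scheme} with fully nonlinear $F$.

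Our main result, Theorem \ref{main}, states that for data with modulus of continuity $\m$,
\begin{equation}\label{estimate}
\max_i|u(t_i)-u_i^D|_\infty\le C^{N(\z)}\,\m(\E_D),\qquad
\E_D=\Big(\sum_i\Delta_i\xi\;\|\z\|^2_{p\text{-var};[t_i,t_{i+1}]}\Big)^{1/2}.
\end{equation}
Here $N(\z)$ is the least number of intervals in a partition of $[0,T]$ on each of which $\z$ has $p$-variation at most one. Stability is part of the conclusion, and the convergence is uniform on all of $\R^e$.

For fractional Brownian motion and $n$ equal steps, \eqref{estimate} gives an error $O(\m(n^{-H}))$, almost surely and in all moments. Theorem \ref{fbm} shows that this is optimal for every $H\in(1/4,1)$ and every $\m$, even among schemes whose steps are chosen with knowledge of the whole path. For $H\ge1/2$ the lower bound holds on a compact set. In particular, the order of Gy\"ongy and Krylov fails for Bellman equations with Lipschitz coefficients and for Isaacs equations with smooth coefficients. In the other direction, Theorem \ref{one} gives order one for a class of degenerate nonconvex equations whose solutions are in general only Lipschitz. We do not determine the order on compact sets for $H<1/2$, nor the Brownian order for general Bellman equations with smooth coefficients.

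The upper bound rests on the observation that, after the flow transformation of \cite{LS,CFO,FO2}, splitting amounts to freezing the coefficients in time. We then use a continuous dependence estimate of the type proved by Jakobsen and Karlsen \cite{JK}. It is put in a multiplicative form, which allows the transformation to be restarted $N(\z)$ times. The use of this count to obtain integrable constants is due to Cass, Litterer and Lyons \cite{CLL}. The local lower bound comes from a cell problem, as in periodic homogenization \cite{Ev}.

\subsection{Some facts from rough path and viscosity theory}\label{facts}

We write $F[v]=F(t,x,v,Dv,D^2v)$ and understand all PDEs in the viscosity sense. The parabolic theorem of sums \cite[Theorem 8.3]{CIL} is used in the following form. Let $F,\bar F$ be continuous, let $v,w$ be continuous solutions of $\partial_tv=F[v]$ and $\partial_tw=\bar F[w]$, and let $\Psi\in C^{1,2}$. At an interior maximum point of $v(t,x)-w(t,y)-\Psi(t,x,y)$ there are, for every $\kappa>0$, symmetric matrices $X,Y$ with
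\begin{equation}\label{sums}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+\kappa I,\qquad
\partial_t\Psi\le F(t,x,v,D_x\Psi,X)-\bar F(t,y,w,-D_y\Psi,Y).
\end{equation}

A \emph{modulus} is a continuous, concave, nondecreasing function $\m$ on $[0,\infty)$ with $\m(0)=0$ and $\m(r)\ge r$. Every function in $BUC$, the space of bounded uniformly continuous functions, has one. By concavity,
\begin{equation}\label{concave}
\m(r)\le\m(\eps)(1+r/\eps)\le2\m(\eps)(1+r^2/\eps^2)\qquad(r\ge0,\ \eps>0).
\end{equation}

For rough paths we follow \cite[Chapters 8, 10 and 11]{FV}. Write $\|\z\|_{[s,t]}$ for the homogeneous $p$-variation norm. Its $p$-th power is continuous and superadditive, so $N(\z)\le1+\|\z\|_{[0,T]}^p$. We write $\z^k\to\z$ for uniform convergence with $\sup_k\|\z^k\|_{[0,T]}<\infty$. This implies convergence in $p'$-variation for $p'>p$, and every $\z$ is such a limit of lifts of smooth paths.

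Consider a rough differential equation (RDE) started at time $s$, with $Lip^\gamma$ vector fields, $\gamma>p+2$, and let $\|\z\|_{[s,s']}\le M$. On $[s,s']$ it generates a flow of $C^3$ diffeomorphisms. These and their inverses differ from the identity by maps bounded in $C^3_b$. The flow maps at times $t$ and $t'$ differ by at most $C\|\z\|_{[t,t']}$ in $C_b^2$; this is the basic RDE estimate, applied to the flow together with its first two derivatives. The constants depend only on $M,p,\gamma$ and the norms of the vector fields. If $\z^k\to\z$, the flows converge uniformly in time and space, and hence in $C_b^2$.

\section{Two examples}\label{examples}

We begin with the two examples that limit the rate. In both, $T=1$, $\xi_t=t$, $u_0=0$, and the noise acts by translations. An \emph{$n$-step product} is any function
\[
U=\mathbf T_n\PP_{h_n}\mathbf T_{n-1}\cdots\mathbf T_1\PP_{h_1}\mathbf T_0\,u_0,\qquad h_i\ge0,\quad\sum_ih_i=1,
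\]
where the $\mathbf T_i$ are arbitrary translations in the directions of the noise. The final value $u_n^D$ of \eqref{scheme} is an $n$-step product.

\subsection{Splitting a linear equation}

Let $e=d$ and consider
\begin{equation}\label{linear}
du=f(x)\,dt+Du\cdot dz,\qquad\text{so that}\quad u(1,x)=\int_0^1f(x+z_1-z_t)\,dt .
\end{equation}
An $n$-step product is a quadrature formula $U(x)=\sum_{i=1}^nh_if(x+y_i)$. The Lie scheme with $\tau_i=t_i=i/n$ is the left Riemann sum.

For $p>1$ and $d=1$, take the $1/p$-H\"older path $z_t=\sum_{k\ge0}2^{-k/p}(1-\cos(2\pi2^kt))$ and $f\in C_b^\infty$ with $f(x)=x$ on the range of $-z$. For $n=2^j$ the Lie scheme has
\begin{equation}\label{weier}
U(0)-u(1,0)=\sum_{k\ge j}2^{-k/p}\ge n^{-1/p}.
\end{equation}
For general paths we use the classical device of testing a quadrature formula on the distance to its nodes.

\begin{proposition}\label{linprop}
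For every modulus $\m$ there is a bounded $f$ with modulus $\m$ such that, for every continuous $z$, every $n$-step product for \eqref{linear} and every $r\in(0,1]$,
\[
|U-u(1)|_\infty\ge\m(r)\big(1-\sqrt{n\,\mathcal I(r)}\big),\qquad
\mathcal I(r)=\mathrm{Leb}\{(s,t)\in[0,1]^2:|z_t-z_s|\le2r\}.
\]
\end{proposition}

\begin{proof}
Let $(Y_j)$ list every nonempty finite subset of $\mathbb Q^d$ infinitely often. Choose points $x_j$ such that the balls with centres $x_j$ and radii $j+1+\max_{y\in Y_j}|y|$ are disjoint. Put $E=\bigcup_j(x_j+Y_j)$ and $f=\m(1\wedge\dist(\cdot,E))$. Then $f(x_j+y)=\m(1\wedge\dist(y,Y_j))$ for $|y|\le j$.

Let $Y=\{y_1,\dots,y_n\}$ be the set of nodes of $U$. Along a subsequence with $Y_j\to Y$ we have $U(x_j)\to0$ and
\[
u(1,x_j)\to\int_0^1\m\big(1\wedge\dist(z_1-z_t,Y)\big)\,dt .
\]
Divide the times at which this distance is below $r$ into sets $T_1,\dots,T_n$, according to the nearest node. The squares $T_i\times T_i$ are disjoint and lie in the set defining $\mathcal I(r)$. Hence $(\sum_i|T_i|)^2\le n\sum_i|T_i|^2\le n\mathcal I(r)$.
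\end{proof}

\subsection{Splitting a Bellman equation}

Proposition \ref{linprop} uses points far from the origin. A nonlinear equation can produce a bias at every point. Let $G(X)=\max(X,2X)$ for $X\in\R$. For $\mu,\ell,\eps>0$ consider on $\R^2$
\begin{equation}\label{bellman}
du=\big[G(\partial_1^2u)+\mu\cos(x_1/\ell+x_2/\eps)\big]dt+\partial_2u\,dz .
\end{equation}
While the noise is switched off, a controller can diffuse slowly where the cosine is large and quickly where it is small, and so gains at a positive rate. Fast noise averages the cosine before this can happen. We measure the averaging by
\[
\Omega(m,\eps)=\sum_{j=0}^{m-1}\Big|\int_{j/m}^{(j+1)/m}\exp(\mathrm iz_t/\eps)\,dt\Big|.
\]

\begin{proposition}\label{belprop}
There are absolute constants $\lambda\in(0,1)$ and $c_0>0$ such that, for every continuous $z$, every $n$-step product for \eqref{bellman}, every $m\in\mathbb N$ and every $x$,
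\[
U(x)-u(1,x)\ge\mu\Big(\lambda-c_0n\ell^2-\frac1{m\ell^2}-\Omega(m,\eps)\Big).
\]
\end{proposition}

\begin{proof}
We have $G^{-1}(s)=\min(s,s/2)$. The integral $\int_0^{2\pi}G^{-1}(\lambda-\cos\vartheta)\,d\vartheta$ is negative at $\lambda=0$ and positive at $\lambda=1$. Choose $\lambda$ where it vanishes. Then there is a periodic $\chi\in C^2(\R)$ with $G(\chi'')+\cos=\lambda$. Put $c_0=\max\chi-\min\chi$.

The function $\mu\lambda t+\mu\ell^2\chi(x_1/\ell+x_2/\eps)$ solves \eqref{bellman} without noise. By comparison,
\[
\inf\PP_h\phi\ge\inf\phi+\mu(\lambda h-c_0\ell^2).
\]
Translations preserve the infimum, so $U\ge\mu(\lambda-c_0n\ell^2)$.

Next, $v(t,x)=u(t,x_1,x_2-z_t)$ solves $\partial_tv=G(\partial_1^2v)+\mu\cos(x_1/\ell+(x_2-z_t)/\eps)$. Fix $s=j/m$ and put
\[
W(t,x)=\mu\int_s^t\cos\big(x_1/\ell+(x_2-z_r)/\eps\big)\,dr .
\]
Since $G(\partial_1^2W)\le2\mu(t-s)/\ell^2$, the function $\sup v(s)+W+\mu(t-s)^2/\ell^2$ is a supersolution. Therefore
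\[
\sup v(s+1/m)\le\sup v(s)+\mu\Big|\int_s^{s+1/m}\exp(\mathrm iz_r/\eps)\,dr\Big|+\frac{\mu}{m^2\ell^2}.
\]
Summing over $j$ gives $u(1)\le\mu(\Omega(m,\eps)+1/(m\ell^2))$.
\end{proof}

\section{Rough partial differential equations}

\subsection{The class $\F(K)$}

Fix a modulus $\m$ and the index sets for $\alpha,\beta$. We omit these indices, and all conditions are uniform in them. The flow transformation makes the coefficients time-dependent, so we allow this here.

\begin{definition}
Let $K\ge1$. A continuous operator $F=\inf\sup\{\Tr[aa^T(t,x)X]+f(t,x,r,q)\}$ belongs to $\F(K)$ if, for each $t$,
\begin{gather}
|a(x)|\le K,\qquad|a(x)-a(y)|\le K|x-y|,\qquad|f(x,r,q)|\le K(1+|r|+|q|),\tag{F1}\\
f(x,r,q)-f(x,r',q)\le K(r-r')\quad\text{for }r\ge r',\tag{F2}\\
|f(x,r,q)-f(y,r',q')|\le K\big[(1+|r|)\m(|x-y|)+|q||x-y|+\m(|r-r'|)+|q-q'|\big].\tag{F3}
\end{gather}
Two operators $F,\bar F\in\F(K)$ are \emph{$\delta$-close} if, at equal arguments,
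\[
|a-\bar a|\le K\delta,\qquad|f-\bar f|\le K\big[(1+|r|)\m(\delta)+|q|\delta\big].
\]
\end{definition}

By (F1), each $F\in\F(K)$ is $\delta$-close to the zero operator for all $\delta\ge1$. The class contains the linear and Bellman operators of \cite{FO} whose zero order terms obey (F1)--(F3). By the classical theory \cite{CIL}, the equation $\partial_tv=F[v]$ with $BUC$ initial data has a unique solution in $BUC([0,T]\times\R^e)$. Comparison gives
\begin{equation}\label{sup}
1+|v(t)|_\infty\le e^{Kt}(1+|v(0)|_\infty),\qquad|\PP_h\phi-\PP_h\bar\phi|_\infty\le e^{Kh}|\phi-\bar\phi|_\infty .
\end{equation}

\subsection{PDEs with nearby coefficients}

The first lemma is the usual doubling of variables, with the test function left free.

\begin{lemma}\label{doubling}
Let $F,\bar F\in\F(K)$, and let $v,w$ be bounded continuous solutions of $\partial_tv=F[v]$ and $\partial_tw=\bar F[w]$ on $[0,S]$. Put $\Sigma=\binom{a(t,x)}{\bar a(t,y)}$. Suppose that $\Phi(t,x,y)\ge0$ is $C^{1,2}$ and satisfies, for all indices and with $r=w(t,y)$,
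\begin{equation}\label{super}
\partial_t\Phi\ge\Tr[\Sigma^TD^2\Phi\,\Sigma]+f(t,x,r+\Phi,D_x\Phi)-\bar f(t,y,r,-D_y\Phi).
\end{equation}
If $v(t,x)-w(t,y)\le\Phi(t,x,y)$ at $t=0$, then this holds for all $t\le S$.
\end{lemma}

\begin{proof}
Suppose not. Put $\pi=(1+|x|^2)^{1/2}+(1+|y|^2)^{1/2}+(S-t)^{-1}$. For all small $\eta>0$,
\[
M=\max\big\{e^{-(K+1)t}\big(v(t,x)-w(t,y)-\Phi\big)-\eta\pi\big\}
\]
exceeds a fixed positive number and is attained with $0<t<S$. Let $\Psi=\Phi+e^{(K+1)t}(M+\eta\pi)$. Then $v-w-\Psi$ has maximum zero at this point, and $\partial_t\Psi\ge\partial_t\Phi+(K+1)(\Psi-\Phi)$. On the other hand, \eqref{sums} with $\kappa\to0$ gives
\begin{align*}
\partial_t\Psi&\le\sup_{\alpha,\beta}\big\{\Tr[\Sigma^TD^2\Psi\,\Sigma]+f(t,x,r+\Psi,D_x\Psi)-\bar f(t,y,r,-D_y\Psi)\big\}\\
&\le\partial_t\Phi+K(\Psi-\Phi)+C\eta .
\end{align*}
The last step uses \eqref{super}, (F1)--(F3) and the boundedness of the spatial derivatives of $\pi$. Thus $M\le\Psi-\Phi\le C\eta$, which is impossible for small $\eta$.
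\end{proof}

For $\eps>0$ and bounded functions $\phi,\bar\phi$, define
\[
A_\eps(\phi,\bar\phi)=\max\Big\{1+|\phi|_\infty,\ 1+|\bar\phi|_\infty,\ \sup_{x,y}\frac{|\phi(x)-\bar\phi(y)|}{\m(\eps)(1+|x-y|^2/\eps^2)}\Big\}.
\]
Taking $x=y$ shows that $|\phi-\bar\phi|_\infty\le A_\eps(\phi,\bar\phi)\,\m(\eps)$.

\begin{lemma}\label{growth}
Let $F,\bar F,v,w$ be as in Lemma \ref{doubling}, and suppose that $F$ and $\bar F$ are $\delta$-close. Then, with $C=C(K)$,
\[
A_\eps(v(S),w(S))\le\exp\big(CS(1+\delta^2/\eps^2)\big)\,A_\eps(v(0),w(0)).
\]
\end{lemma}

\begin{proof}
Let $A(t)$ be the right-hand side with $t$ in place of $S$. For $C\ge K$ it dominates $1+|v(t)|_\infty$ and $1+|w(t)|_\infty$, by \eqref{sup}. Put $\rho=|x-y|$ and $\Phi=A(t)\m(\eps)(1+\rho^2/\eps^2)$. Then $D_x\Phi=-D_y\Phi=q$ with $|q|=2A\m(\eps)\rho/\eps^2$, and
\[
\Tr[\Sigma^TD^2\Phi\,\Sigma]=2A\m(\eps)\eps^{-2}|a(t,x)-\bar a(t,y)|^2\le2K^2A\m(\eps)\eps^{-2}(\rho+\delta)^2 .
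\]
The remaining terms on the right of \eqref{super} are at most
\[
K\Phi+KA\big(\m(\rho)+\m(\delta)\big)+K|q|(\rho+\delta).
\]
By \eqref{concave} the total is at most $C(K)(1+\delta^2/\eps^2)\Phi$, so \eqref{super} holds. Apply Lemma \ref{doubling}, and then exchange $v$ and $w$.
\end{proof}

If both equations carry a continuous factor $\dot\xi>0$, the time change $t\mapsto\xi_t$ gives the same estimate with $S$ replaced by the increment of $\xi$.

\subsection{Conjugation by the noise}

Let $\sigma,\nu,g\in Lip^\gamma$ with $\gamma>p+2$. Consider the characteristic equations
\[
d\X=-\sigma(\X)\,d\z,\qquad dI=\nu(\X)\,d\z,\qquad dJ=e^{-I}g(\X)\,d\z,\qquad(\X,I,J)_s=(x,0,0).
\]
Then $\QQ_{s,t}\phi=[e^{I_t}(\phi+J_t)]\circ\X_t^{-1}$, which we write as
\[
\QQ_{s,t}\phi=c\,(\phi\circ\psi)+b,\qquad c>0.
\]
Suppose that $\|\z\|_{[s,s']}\le M$. Then $I$ is bounded, so the exponential can be cut off and Section \ref{facts} applies. For $t\in[s,s']$, the maps $\psi-\mathrm{id}$, $\psi^{-1}-\mathrm{id}$, $c$, $1/c$ and $b$ are therefore bounded in $C_b^3$. Between times $t$ and $t'$ they change by at most $C\|\z\|_{[t,t']}$ in $C_b^2$.

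For time-independent $F\in\F(K)$, define $F^{s,t}$ by
\[
F^{s,t}[\phi]=\big(c^{-1}F[\QQ_{s,t}\phi]\big)\circ\psi^{-1}.
\]

\begin{lemma}\label{transform}
Let $\|\z\|_{[s,s']}\le M$ and $s\le t\le t'\le s'$. There is a constant $C$, depending only on $M,K,p,\gamma$, the dimensions and the $Lip^\gamma$ norms, such that the following hold.
\begin{enumerate}
\item[(i)] $A_\eps(\QQ_{s,t}\phi,\QQ_{s,t}\bar\phi)\le CA_\eps(\phi,\bar\phi)$ for all $\eps>0$.
\item[(ii)] $F^{s,t}$ and $F^{s,t'}$ belong to $\F(C)$ and are $\|\z\|_{[t,t']}$-close in that class.
\item[(iii)] $h\mapsto\QQ_{s,t}^{-1}\PP_h\QQ_{s,t}$ is the semigroup of $F^{s,t}$. If $\xi$ and $z$ are $C^1$, then $u$ solves the equation in \eqref{RPDE} on $[s,s']$ if and only if $v(t)=\QQ_{s,t}^{-1}u(t)$ solves $\partial_tv=F^{s,t}[v]\,\dot\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
|\QQ_{s,t}\phi(x)-\QQ_{s,t}\bar\phi(y)|\le C|\phi(\psi(x))-\bar\phi(\psi(y))|+C(1+|\bar\phi|_\infty)|x-y|.
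\]
Since $\psi$ is Lipschitz and $|x-y|\le\m(|x-y|)$, part (i) follows from \eqref{concave}.

Suppose that $\phi$ has value, gradient and Hessian $(r,q,X)$ at $y=\psi(x)$. Those of $\QQ_{s,t}\phi$ at $x$ are $(\hat r,\hat q,cD\psi^TXD\psi+Z)$, where
\begin{gather*}
\hat r=cr+b,\qquad\hat q=cD\psi^Tq+rDc+Db,\\
Z=c\sum_jq_jD^2\psi^j+Dc\otimes D\psi^Tq+D\psi^Tq\otimes Dc+rD^2c+D^2b .
\end{gather*}
So $F^{s,t}$ has coefficients
\[
a^{s,t}(y)=D\psi(x)a(x),\qquad f^{s,t}(y,r,q)=c(x)^{-1}\big(f(x,\hat r,\hat q)+\Tr[aa^T(x)Z]\big).
\]
The quantities $\hat r,\hat q,Z$ are affine in $(r,q)$ with bounded coefficients. Moreover, $\hat r$ increases with $r$ and does not involve $q$. This gives the growth bound, (F2), and the dependence on $(r,q)$ in (F3).

Now replace $(t,y)$ by $(t',y')$ and put $\rho=|y-y'|+\|\z\|_{[t,t']}$. Then $x$, $c^{-1}$, $a^{s,t}$ and the coefficients of these affine maps change by at most $C\rho$. By (F1), (F3) and the concavity of $\m$, the function $f^{s,t}$ changes by at most $C[(1+|r|)\m(\rho)+|q|\rho]$. This proves (ii).

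For smooth functions, (iii) is the chain rule. The transformation and its inverse preserve $C^{1,2}$ test functions and contact from above or below. Hence (iii) holds for viscosity solutions.
\end{proof}

\section{Splitting RPDEs}

\subsection{Rough viscosity solutions and stability}

We use the solution concept of \cite{CFO,FO}, with uniform convergence in place of locally uniform convergence.

\begin{definition}
An \emph{approximating sequence} for $(\xi,\z)$ consists of $C^1$ paths $(\xi^k,z^k)$ with $\xi_0^k=0$, $\xi^k_T=T$ and $\dot\xi^k>0$, such that $\xi^k\to\xi$ uniformly and the lifts satisfy $\z^k\to\z$. We call $u$ the \emph{solution} of \eqref{RPDE} if the viscosity solutions $u^k$ converge uniformly to $u$ along every approximating sequence. The equation is \emph{stable} if $u\in BUC([0,T]\times\R^e)$ depends continuously on $(\xi,\z)$ for the same convergence of drivers.
\end{definition}

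\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\z$ be a weak geometric $p$-rough path, $p\ge1$, and let $\xi$ be continuous and nondecreasing with $\xi_0=0$ and $\xi_T=T$. Let $F\in\F(K)$ be time-independent, and let $\sigma,\nu,g\in Lip^\gamma$ with $\gamma>p+2$. Suppose that $|u_0|_\infty\le K$ and $|u_0(x)-u_0(y)|\le K\m(|x-y|)$.

Then \eqref{RPDE} has a solution $u$ and is stable. For every partition $D$ and all tags,
\[
\max_i|u(t_i)-u_i^D|_\infty\le C^{N(\z)}\,\m(\E_D),\qquad\E_D^2=\sum_i\Delta_i\xi\,\|\z\|_{[t_i,t_{i+1}]}^2 .
\]
The constant $C$ depends only on $K,T,p,\gamma$, the dimensions and the $Lip^\gamma$ norms.
\end{theorem}

\begin{proof}
\emph{Step 1: smooth drivers.} Let $\xi,z\in C^1$ with $\dot\xi>0$. Put $N=N(\z)$ and $\delta_i=\|\z\|_{[t_i,t_{i+1}]}$, and fix $\eps>\E_D$. The numbers
\[
\theta_i=\Delta_i\xi\,(1+\delta_i^2/\eps^2)\qquad\text{satisfy}\qquad\sum_i\theta_i\le T+1 .
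\]
We estimate $A_i=A_\eps(u(t_i),u_i^D)$. By \eqref{concave}, $A_0\le2K$.

Choose $0=s_0<\dots<s_N=T$ with $\|\z\|_{[s_j,s_{j+1}]}\le1$. We group the cells $[t_i,t_{i+1}]$ into at most $2N$ blocks. A cell with some $s_j$ in its interior is a block by itself. The other cells are grouped according to the interval $[s_j,s_{j+1}]$ containing them. Call a block \emph{short} if $\z$ has $p$-variation at most one on it. Any other block is a single cell with $\delta_i>1$.

Consider a short block starting at $s=t_l$. Put $v(t)=\QQ_{s,t}^{-1}u(t)$ and $w_i=\QQ_{s,t_i}^{-1}u_i^D$. By the flow property, \eqref{scheme} becomes
\begin{equation}\label{frozen}
w_{i+1}=\QQ_{s,\tau_i}^{-1}\PP_{\Delta_i\xi}\QQ_{s,\tau_i}w_i .
\end{equation}
By Lemma \ref{transform}(iii), on the $i$-th cell $v$ evolves by $F^{s,t}\dot\xi$, while $w_i$ is carried to $w_{i+1}$ by $F^{s,\tau_i}\dot\xi$. The operators $F^{s,t}$ and $F^{s,\tau_i}$ are $\delta_i$-close. Apply Lemma \ref{growth} on each cell, and then Lemma \ref{transform}(i) once. For every grid point $t_j$ of the block this gives
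\[
A_j\le C\exp\Big(C\sum_{l\le i<j}\theta_i\Big)A_l .
\]

Now consider a cell with $\delta_i>1$. Cut it at $\tau_i$ and at the points $s_j$, obtaining $k_i$ pieces. On a piece $[s,s']$, compare $\QQ_{s,t}^{-1}u(t)$ with a function $\phi\in BUC(\R^e)$, which solves the equation with zero operator. The two operators are $\delta_i$-close. So Lemmas \ref{growth} and \ref{transform} give
\[
A_\eps(u(s'),\QQ_{s,s'}\phi)\le C\exp\big(C(\xi_{s'}-\xi_s)(1+\delta_i^2/\eps^2)\big)A_\eps(u(s),\phi).
\]
Comparing the zero operator with $F$ gives likewise
\[
A_\eps(u(\tau_i),\PP_{\Delta_i\xi}\phi)\le e^{C\theta_i}A_\eps(u(\tau_i),\phi).
\]
Composing these estimates in the order of \eqref{scheme} yields $A_{i+1}\le C^{k_i}e^{2C\theta_i}A_i$. Each such cell has some $s_j$ in its interior, so the $k_i$ add up to at most $3N$.

Multiplying over the blocks, we get $A_i\le2KC^{5N}e^{2C(T+1)}$ for all $i$. Letting $\eps\downarrow\E_D$ proves the estimate for smooth drivers.

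\emph{Step 2: rough drivers.} Take any approximating sequence, and fix $p<p'<\min(\gamma-2,\lfloor p\rfloor+1)$. We apply Step 1 with $p'$ in place of $p$. On each fixed interval, the $p'$-variation of $\z^k$ converges to that of $\z$, which is at most the $p$-variation of $\z$. So the quantities of Step 1 satisfy
\[
\limsup_k\E_D^k\le\E_D,\qquad\limsup_kN(\z^k)\le(1+2^{p'})N(\z).
\]
Let $u^{k,D}(t)$ be the value at $t$ of the scheme with driver $(\xi^k,z^k)$, partition $D\cup\{t\}$ and left endpoints as tags. Adding a point does not increase $\E^k_D$. After enlarging $C$, we obtain
\[
\limsup_k\sup_t|u^k(t)-u^{k,D}(t)|_\infty\le C^{N(\z)}\m(\E_D).
\]

For fixed $D$, the functions $u^{k,D}$ converge uniformly on $[0,T]\times\R^e$. Indeed, they are compositions of a bounded number of operators. The map $(h,\phi)\mapsto\PP_h\phi$ is continuous in $BUC$. By convergence of the flows, $\QQ^k_{s,t}\phi\to\QQ_{s,t}\phi$ uniformly in $t$ and in $\phi$ from compact subsets of $BUC$.

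Since $\E_D\to0$ with the mesh of $D$, it follows that $(u^k)$ is uniformly Cauchy. Interlacing two approximating sequences shows that the limit $u$ does not depend on the sequence. The estimate of Step 1 now passes to the limit for any partition and tags. Once it is known for rough drivers, the same argument applies to any convergent sequence $(\xi^k,\z^k)$ and proves stability.
\end{proof}

\begin{remark}
Let $\xi_t=t$ and let $D$ be equidistant. If $\z$ is $1/p$-H\"older, then $\E_D\le Cn^{-1/p}$. For $p\ge2$, finite $p$-variation suffices, because H\"older's inequality gives $\E_D\le\sqrt T\,n^{-1/p}\|\z\|_{[0,T]}$. For Lipschitz data the order is therefore $1/p$. By \eqref{weier}, it cannot be improved even for smooth linear equations. A time $t\notin D$ is covered by adding it to $D$.
\end{remark}

\begin{remark}
As in \cite{FO}, the coefficients of $\Lambda$ may be $Lip^\gamma$ functions of $(t,x)$. Add a space variable $x_0$ and apply the theorem to
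\[
d\tilde u=F\,d\xi+\Lambda(x_0,x,\tilde u,D_x\tilde u)\,d\z-\partial_{x_0}\tilde u\,dt,
\]
with the Young pairing $(t,\z)$ as noise. The solution and the scheme are recovered by setting $x_0=t$. The estimate then holds with $(t,\z)$ in place of $\z$.
\end{remark}

\section{Applications to stochastic PDEs}

From now on $T=1$, $\xi_t=t$ and $t_i=i/n$. We write $e_n=\max_i|u(t_i)-u_i^D|_\infty$.

\subsection{The exact order for fractional Brownian noise}

Let $\z=\mathbf B$ be the canonical lift of a fractional Brownian motion $B$ with $H\in(1/4,1)$. For $H=1/2$ this is Stratonovich noise.

\begin{theorem}\label{fbm}
Let $\m$ be any modulus.
\begin{enumerate}
\item[(i)] Let $F,\Lambda,u_0$ be as in Theorem \ref{main}, with $\gamma>2+\max(2,1/H)$. For any choice of tags, $\sup_ne_n/\m(n^{-H})$ has finite moments of all orders.
\item[(ii)] There is a linear equation in this class, with $d=e=4$, for which the following holds. For each $\eta>0$ there is $c>0$ such that, for each $n$, with probability at least $1-\eta$ every $n$-step product satisfies
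\[
|U-u(1)|_\infty\ge c\,\m(n^{-H}).
\]
\item[(iii)] If $H\ge1/2$, there are a Bellman equation in this class, with $d=1$ and $e=3$, and a constant $c>0$ for which the following holds. Almost surely, for all large $n$, every $n$-step product satisfies
\[
\max_{|x|\le1}\big(U(x)-u(1,x)\big)\ge c\,\m(n^{-H}).
\]
\end{enumerate}
\end{theorem}

The proof uses the following results from \cite[Chapter 15]{FV} and \cite{CLL}. Let $\mathcal H$ be the Cameron--Martin space, and take $p$ slightly above $\max(2,1/H)$. There is $\varrho\in[1,2)$ with $1/p+1/\varrho>1$ and $|h|_{\varrho\text{-var}}\le C|h|_{\mathcal H}$. For almost every $\omega$, all $h\in\mathcal H$ and all intervals $I$,
\begin{equation}\label{translate}
\|\mathbf B(\omega+h)\|_I\le C\big(\|\mathbf B(\omega)\|_I+|h|_{\varrho\text{-var};I}\big).
\end{equation}
The variable $\|\mathbf B\|_{[0,1]}$ has all moments, and $\mathbb P(N(\mathbf B)>k)\le C\exp(-k^{2/\varrho}/C)$.

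We also use Borell's inequality \cite{Led}. If $\mathbb P(E)\ge1/2$, then $E+\{|h|_{\mathcal H}\le r\}$ has probability at least $1-e^{-r^2/2}$. Similarly, a functional that is $L$-Lipschitz along $\mathcal H$ exceeds its mean by $Lr$ with probability at most $e^{-r^2/2}$.

For $H\ge1/2$ one can take $\varrho=1$, and
\begin{equation}\label{CM}
|h|_{1\text{-var};I}\le C|I|^H|h|_{\mathcal H}.
\end{equation}
Indeed, the increments of each component of $B$ are nonnegatively correlated. So any signed sum of its increments over a partition of $I$ has variance at most $|I|^{2H}$, and \eqref{CM} follows from the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{fbm}]
(i) Put $Z_n=n^H\E_D$. By Theorem \ref{main} and \eqref{concave},
\[
e_n/\m(n^{-H})\le C^{N(\mathbf B)}(1+Z_n).
\]
The first factor has all moments, because $2/\varrho>1$. By scaling and stationarity of increments, $\mathbb EZ_n^2=\mathbb E\|\mathbf B\|_{[0,1]}^2$. Hence $\mathbb P(Z_n\le M)\ge1/2$ for some $M$ independent of $n$.

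Since $\varrho\le2$, we have $\sum_i|h|^2_{\varrho\text{-var};[t_i,t_{i+1}]}\le C|h|_{\mathcal H}^2$. For $H\ge1/2$, \eqref{CM} improves this bound by the factor $n^{-H}$. So \eqref{translate} gives
\[
Z_n(\omega+h)\le C\big(Z_n(\omega)+n^{-\beta}|h|_{\mathcal H}\big),
\]
with $\beta=1/2-H$ for $H<1/2$ and $\beta=(1-H)/2$ otherwise. By Borell's inequality,
\[
\mathbb P\big(Z_n>C(M+s)\big)\le\exp(-s^2n^{2\beta}/2).
\]
Summing over $n$ shows that $\sup_nZ_n$ has Gaussian tails.

(ii) Take $f$ from Proposition \ref{linprop} with $d=4$. Since $4H>1$,
\[
\mathbb E\,\mathcal I(r)\le\int_0^1\!\!\int_0^1\min\big(1,Cr^4|t-s|^{-4H}\big)\,ds\,dt\le Cr^{1/H}.
\]
Let $r=c_1n^{-H}$ with $c_1$ small. Then $n\mathcal I(r)\le1/4$ with probability at least $1-\eta$. On this event the error is at least $\m(r)/2\ge c_1\m(n^{-H})/2$.

(iii) Take $\lambda,c_0$ from Proposition \ref{belprop}. Choose $\kappa\ge1$ so large that
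\[
\mathbb E\Big|\int_0^1e^{\mathrm i\kappa B_t}dt\Big|^2=\int_0^1\!\!\int_0^1e^{-\kappa^2|t-s|^{2H}/2}\,ds\,dt\le(\lambda/8)^2 .
\]
For $k\ge1$ put
\[
m_k=4^k,\qquad\eps_k=m_k^{-H}/\kappa,\qquad\ell_k^2=4/(\lambda m_k).
\]
Since $H\ge1/2$, we have $\ell_k\ge\eps_k$ and $\eps_{k+1}\le\eps_k/2$. Take $\zeta\in C_c^\infty((3/4,3/2))$ with $\zeta(1)=1$, and consider
\begin{equation}\label{counter}
du=\big[G(\partial_1^2u)+f(x)\big]dt+\partial_2u\,dB,\qquad
f(x)=\sum_k\m(\eps_k)\,\zeta\Big(\frac{x_3}{\eps_k}\Big)\cos\Big(\frac{x_1}{\ell_k}+\frac{x_2}{\eps_k}\Big),
\end{equation}
with $u_0=0$. The summands have disjoint supports. Over a distance $\rho$, the $k$-th one changes by at most $C\m(\eps_k)\min(1,\rho/\eps_k)\le C\m(\rho)$. So the operator lies in some $\F(K)$.

The variable $x_3$ is only a parameter. On the plane $x_3=\eps_k$, the solution and the $n$-step products are those of \eqref{bellman} with $(\mu,\ell,\eps)=(\m(\eps_k),\ell_k,\eps_k)$.

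Let $\Omega_k=\Omega(m_k,\eps_k)$. By scaling and the choice of $\kappa$, $\mathbb E\Omega_k\le\lambda/8$. The term of $\Omega_k$ belonging to an interval $I$ depends only on the increments of the path in $I$. A shift by $h$ changes it by at most $|h|_{1\text{-var};I}/(m_k\eps_k)$. By \eqref{CM}, $\Omega_k$ is therefore $C\kappa m_k^{H-1}$-Lipschitz along $\mathcal H$, and
\[
\mathbb P(\Omega_k>\lambda/4)\le\exp(-m_k^{2-2H}/C).
\]
So almost surely $\Omega_k\le\lambda/4$ for all large $k$.

Given $n$, take the least $k$ with $c_0n\ell_k^2\le\lambda/4$. Then $m_k\le Cn$, and $k\to\infty$ as $n\to\infty$. For large $n$, Proposition \ref{belprop} gives at $x=(0,0,\eps_k)$
\[
U(x)-u(1,x)\ge\tfrac\lambda4\,\m(\eps_k)\ge c\,\m(n^{-H}).\qedhere
\]
\end{proof}

\begin{remark}[Smooth coefficients, uniform ellipticity]
Let $\m(r)=r$. The function $f$ in \eqref{counter} is bounded and Lipschitz, so for large $L$
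\[
f(x)=\inf_y\sup_{|\theta|\le1}\big\{f(y)+L\tanh(\theta\cdot(x-y))\big\}.
\]
Thus \eqref{counter} is also an Isaacs equation whose coefficients are bounded in every $C_b^k$, uniformly in the controls. Smoothness of the coefficients does not improve the order in that class.

If moreover $H=1/2$, then $\varsigma=\ell_k/\eps_k$ does not depend on $k$. In the variable $x=x_1+\varsigma x_2$, the equation on the $k$-th plane reads
\[
du=\big[\max(u_{xx},2u_{xx})+\eps_k\cos(x/\ell_k)\big]dt+\varsigma u_x\circ dB .
\]
So a bound in terms of Lipschitz norms cannot have order above $1/2$, even for uniformly parabolic equations on the line.
\end{remark}

\subsection{Equations for which the order is one}

Let $B$ be a standard Brownian motion, take $\tau_i=t_i$ and $\m(r)=r$, and consider
\begin{equation}\label{smooth}
du=\big[F_0(x,Du,D^2u)+f_0(x,Du)\big]dt+\sum_k\sigma_k(x)\cdot Du\circ dB^k .
\end{equation}
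We say that the noise \emph{preserves} $F_0$ if almost surely $F_0^{0,t}=F_0$ for all $t$. This holds for arbitrary vector fields if $F_0=0$. It holds for every $F_0(Du,D^2u)$ if the $\sigma_k$ are constant.

\begin{theorem}\label{one}
Let $F_0,f_0\in\F(K)$ have coefficients independent of $t$ and $r$, and suppose that the noise preserves $F_0$. Let $\sigma_k$ and $f_0$ be smooth and periodic in $x$ for a common lattice, with all derivatives of $f_0$ of polynomial growth in $q$. Let $u_0$ be bounded and Lipschitz.

Then $(ne_n)$ is bounded in probability, and $n^{1-\eta}e_n\to0$ almost surely for every $\eta>0$. If the $\sigma_k$ are constant, then $\sup_n\mathbb E(ne_n)^j<\infty$ for every $j$.
\end{theorem}

\begin{proof}
Put $f_t(x,q)=f_0(\X_t(x),D\X_t(x)^{-T}q)$, with the flow started at time zero. Let $[\underline t,\overline t)$ be the cell containing $t$. Passing to the limit in Lemma \ref{transform}(iii) shows that $v(t)=\QQ_{0,t}^{-1}u(t)$ solves
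\[
\partial_tv=F_0[v]+f_t(x,Dv).
\]
By \eqref{frozen}, $\QQ_{0,t_i}^{-1}u_i^D=w(t_i)$, where $w$ solves the same equation with $f_{\underline t}$ in place of $f_t$. Hence $e_n\le|v-w|_\infty$.

These operators lie in $\F(K')$ for a finite random $K'$ independent of $n$. Apply Lemma \ref{growth} to a solution and itself, with $\delta=0$ and $\eps=|x-y|$. It shows that $v$ and $w$ are $L$-Lipschitz in space, for a random integer $L$ independent of $n$. Proposition \ref{corrector} in the appendix now gives
\[
e_n\le C(K',L)\,\rho_n(L),\qquad\rho_n(L)=\sup_t|R_t|_{C^2(\R^e\times\{|q|\le L+1\})},\qquad R_t=\int_0^t(f_s-f_{\underline s})\,ds .
\]

The pair $(\X_t,P_t)=(\X_t,D\X_t^{-T}q)$ solves
\[
d\X=-\sigma_k(\X)\circ dB^k,\qquad dP=D\sigma_k(\X)^TP\circ dB^k .
\]
By the moment bounds for derivatives of stochastic flows \cite{Kun}, each derivative $\partial f_t$ of any order in $(x,q)$ is an It\^o process. This process and its coefficients have all moments, uniformly in $t$ and locally uniformly in $(x,q)$. Integration by parts, as in \cite{GK}, gives
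\[
\partial R_t=\int_0^t(\overline s-s)\,d(\partial f_s)-(\overline t-t)(\partial f_t-\partial f_{\underline t}).
\]
By the Burkholder--Davis--Gundy inequality, $\sup_t|\partial R_t(x,q)|$ is $O(1/n)$ in every $L^j(\mathbb P)$, locally uniformly in $(x,q)$. Periodicity and Sobolev embedding yield $\sup_n\mathbb E(n\rho_n(L))^j<\infty$ for each fixed $L$ and $j$.

Markov's inequality and the Borel--Cantelli lemma give the first two assertions. If the $\sigma_k$ are constant, then $f_t$ is a translate of $f_0$, so $K'$ and $L$ are deterministic. This gives the last assertion.
\end{proof}

\begin{remark}
Some smoothness of $f_0$ is necessary. Take $H=1/2$ in \eqref{counter}, replace $\m(\eps_k)$ by $\eps_k^\theta$ with $1<\theta<2$, and extend $f$ periodically in $x_3$. Then $f$ is periodic and of class $C^\theta$, and the proof of Theorem \ref{fbm}(iii) gives an error of at least $cn^{-\theta/2}$.
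\end{remark}

\appendix
\section{Appendix: Hamiltonians with a small time integral}

The estimate below sees only the time integral of a perturbation. Its test function is given by a Hopf-type formula. The idea of absorbing the irregular term into the test function of the doubled equation is that of Lions and Souganidis \cite{LS}.

\begin{proposition}\label{corrector}
Let $\m(r)=r$. Suppose that on each cell of a partition of $[0,1]$ the operators $F_0$, $f_t(x,q)$ and $\bar f_t(x,q)$ lie in $\F(K)$, with coefficients independent of $r$. Suppose also that $f,\bar f$ and their $(x,q)$-derivatives up to order two extend continuously to each closed cell. Let $v,w$ be bounded continuous solutions of
\[
\partial_tv=F_0[v]+f_t(x,Dv),\qquad\partial_tw=F_0[w]+\bar f_t(x,Dw),\qquad v(0)=w(0),
\]
which are $L$-Lipschitz in space. Then, with $R_t=\int_0^t(f_s-\bar f_s)\,ds$,
\[
|v-w|_\infty\le C(K,L,e)\sup_t|R_t|_{C^2(\R^e\times\{|q|\le L+1\})}.
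\]
\end{proposition}

\begin{proof}
Let $\zeta(q)$ be a smooth cutoff, equal to one for $|q|\le L$ and to zero for $|q|\ge L+1$. Replace $\bar f$ by $f-\zeta(f-\bar f)$, and hence $R$ by $\zeta R$. The function $w$ is still a solution, because test functions touching it have gradient at most $L$. The constant $K$ grows by a factor depending on $L$. It thus suffices to prove $v-w\le C\eps$ whenever $\eps>0$ bounds $R$ and its first and second derivatives everywhere. The opposite inequality follows by symmetry.

Put $\theta(t)=2e^{C_1(1-t)}$ and $c(t)=1+L^2\theta(0)/2+C_1\theta(0)t$, with $C_1$ to be chosen. Define
\[
\Phi(t,x,y)=\eps c(t)+\max_q\Big\{q\cdot(x-y)-\tfrac12\eps\theta(t)|q|^2+R_t(x,q)\Big\}.
\]
Then $\Phi\ge0$ and $\Phi(t,x,x)\le\eps(c(1)+1)$. Also
\[
\Phi(0,x,y)\ge\frac{|x-y|^2}{2\eps\theta(0)}+\frac{\eps\theta(0)L^2}2\ge L|x-y|\ge v(0,x)-w(0,y).
\]

The matrix $M=\eps\theta I-R_{qq}$ satisfies $M\ge\frac12\eps\theta I$. So the maximizer $q$ is unique, and $\Phi$ is $C^{1,2}$ on each cell. At the maximizer $x-y=\eps\theta q-R_q$, and hence $|x-y|\le\eps(\theta|q|+1)$. Differentiation gives
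\begin{gather*}
\partial_t\Phi=\eps\dot c+\tfrac12C_1\eps\theta|q|^2+(f_t-\bar f_t)(x,q),\qquad D_x\Phi=q+R_x,\qquad-D_y\Phi=q,\\
D^2\Phi\,(k,l)\cdot(k,l)=R_{xx}k\cdot k+\big|M^{-1/2}(k-l+R_{qx}k)\big|^2\le\frac4{\eps\theta}|k-l|^2+3\eps|k|^2 .
\end{gather*}
By (F1) and (F3), the right-hand side of \eqref{super} is therefore at most
\[
(f_t-\bar f_t)(x,q)+C\Big(\frac{|x-y|^2}{\eps\theta}+\eps+(1+|q|)|x-y|\Big)\le(f_t-\bar f_t)(x,q)+C_0\eps\theta(1+|q|^2),
\]
where $C_0$ does not depend on $C_1$. With $C_1=2C_0$, inequality \eqref{super} holds. Apply Lemma \ref{doubling} on successive cells and take $x=y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} G. Barles and E. R. Jakobsen, Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations, \emph{Math. Comp.} 76 (2007).

\bibitem{BO} C. Bayer and H. Oberhauser, Splitting methods for SPDEs: from robustness to financial engineering, optimal control and nonlinear filtering, in \emph{Splitting Methods in Communication, Imaging, Science, and Engineering}, Springer, 2016.

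\bibitem{BGR} A. Bensoussan, R. Glowinski and A. R\u{a}\c{s}canu, Approximation of the Zakai equation by the splitting up method, \emph{SIAM J. Control Optim.} 28 (1990).

\bibitem{CFO} M. Caruana, P. Friz and H. Oberhauser, A (rough) pathwise approach to a class of non-linear stochastic partial differential equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013).

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Ev} L. C. Evans, Periodic homogenisation of certain fully nonlinear partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 120 (1992).

\bibitem{FO} P. Friz and H. Oberhauser, On the splitting-up method for rough (partial) differential equations, \emph{J. Differential Equations} 251 (2011); arXiv:1008.0513.

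\bibitem{FO2} P. Friz and H. Oberhauser, Rough path stability of (semi-)linear SPDEs, \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GK} I. Gy\"ongy and N. Krylov, On the splitting-up method and stochastic partial differential equations, \emph{Ann. Probab.} 31 (2003).

\bibitem{JK} E. R. Jakobsen and K. H. Karlsen, Continuous dependence estimates for viscosity solutions of fully nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 183 (2002).

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{Led} M. Ledoux, Isoperimetry and Gaussian analysis, in \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1648, Springer, 1996.

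\bibitem{LS} P.-L. Lions and P. E. Souganidis, Fully nonlinear stochastic partial differential equations, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998); and Fully nonlinear stochastic partial differential equations: non-smooth equations and applications, ibid. 327 (1998).

\bibitem{Pang} P. H. C. Pang, Convergence rate in the splitting-up method for rough differential equations, arXiv:2412.00432.

\bibitem{See} B. Seeger, Approximation schemes for viscosity solutions of fully nonlinear stochastic partial differential equations, \emph{Ann. Appl. Probab.} 30 (2020).

\end{thebibliography}

\end{document}
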